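\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cox}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\htop}{\operatorname{ht}}
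\newcommand{\wt}{\operatorname{wt}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\B}{\mathcal J_{\mathrm{irr}}}
\newcommand{\one}{\mathbf 1}

\title[The numerical criterion for toric point blow-ups]
{The Numerical Criterion for Cox Rings of Toric Point Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laface and Ugaglia proved that the blow-up of a complete toric variety
$X$ at a general point has Cox ring generated in Rees multiplicity one
if a certain normal cone is unmixed and the analytic spreads attached
to subsets of the rays are small enough. We show that a positive lattice
ideal of height $d$ has analytic spread at most $2^d-1$, and that this
bound is sharp. Thus only sets of fewer than $2^{\dim X}$ rays have to
be tested. The resulting inequalities hold exactly when the Cox ring is
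the normalization of its multiplicity-one subalgebra. The unmixedness
hypothesis is superfluous in Picard number at most two. We prove that it
cannot be removed for any dimension at least four and Picard number at
least three, nor for smooth projective varieties.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero.
Let $X$ be a complete toric variety of dimension $d\geq2$, with primitive
ray generators $v_1,\ldots,v_r$, and let $\rho=r-d$ be the rank of
$\Cl(X)$. Write $R=\K[x_1,\ldots,x_r]$ for its Cox ring, $\B(X)$ for the
irrelevant ideal, and $\Delta=x_1\cdots x_r$. Evaluation on the $v_i$
identifies the character lattice with a sublattice $L_X\subseteq\Z^r$.
This lattice is \emph{positive}, that is, $L_X\cap\N^r=\{0\}$. Its
lattice ideal $I_X$ is the \emph{toric-point ideal}. If $e$ is the
identity of the torus, then Hausen--Keicher--Laface \cite{HKL} give
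\[
 \cE(I_X):=R[t,I_Xt^{-1}]
 \ \subseteq\
 R\bigl[t,(I_X^m:\B(X)^\infty)t^{-m}:m\geq1\bigr]
 \cong\Cox(\Bl_eX).
\]
An element $gt^{-m}$ has \emph{Rees multiplicity} $m$, so generation in
Rees multiplicity one means that this inclusion is an equality.

In general the two rings are far apart. The larger one need not be
finitely generated, even for weighted projective planes, by
Goto--Nishida--Watanabe \cite{GNW}; see Castravet--Tevelev \cite{CT} and
Gonz\'alez--Karu \cite{GK} for consequences and further examples.
Laface and Ugaglia \cite{LU} found a sufficient condition for equality.
For $A\subseteq[r]=\{1,\ldots,r\}$, let $L_A$ be the image of $L_X$ in
$\Z^A$. When $L_A$ is positive, let $\ell(I_{L_A})$ be the analytic spread
of its lattice ideal at the origin. Consider the \emph{numerical condition}
\begin{equation}\label{eq:N}\tag{N}
 \ell(I_{L_A})\leq|A|-1
 \quad\text{for all nonempty $A\subseteq[r]$ with $L_A$ positive.}
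\end{equation}
Their main theorem \cite[Theorem~1]{LU} states that \eqref{eq:N} is
equivalent to $\dim(\gr_{I_X}(R)/\Delta\gr_{I_X}(R))<r$. It also states
that multiplicity-one generation holds if $\Delta$ is a non-zero-divisor
on $\gr_{I_X}(R)$, and that this is the case if \eqref{eq:N} holds and
$\gr_{I_X}(R)$ is unmixed, meaning that all its associated primes have
dimension $r$.

For surfaces, they show that only triples of rays matter and that
unmixedness is automatic. Both facts come from the results of
H\`a--Morales \cite{HM} on lattice ideals of height two. We ask what
remains of them in higher dimension. The first fact extends to every
dimension.

\begin{maintheorem}\label{thm:criterion}
For a complete toric variety $X$ of dimension $d$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell(I_{L_A})\leq|A|-1$ whenever $L_A$ is positive and
      $1\leq|A|\leq2^d-1$;
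\item condition \eqref{eq:N} holds;
\item $\Cox(\Bl_eX)$ is a finite $\cE(I_X)$-module.
\end{enumerate}
When they hold, $\Cox(\Bl_eX)$ is the normalization of $\cE(I_X)$, and in
particular it is finitely generated. Moreover, multiplicity-one
generation holds if and only if $\Delta$ is a non-zero-divisor on
$\gr_{I_X}(R)$, if and only if \textup{(i)} holds and $\gr_{I_X}(R)$ is
unmixed.
\end{maintheorem}

In fixed dimension, the number of subsets in (i) is polynomial in $r$,
and each test involves a bounded number of variables: at most seven for
threefolds. The equivalence of (ii) and (iii) and the last assertion come
from classical arguments; compare McAdam \cite{McAdam} and Huneke
\cite{Huneke}. The new ingredient is the following bound, which does not
depend on the number of variables.

\begin{maintheorem}\label{thm:spread}
If $L\subseteq\Z^r$ is a positive lattice of rank $d$, then
$\ell(I_L)\leq2^d-1$. For every $d\geq2$ there is a projective
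$\Q$-factorial toric variety $X$ of dimension $d$ with exactly $2^d-1$
rays and $\ell(I_X)=2^d-1$.
\end{maintheorem}

Thus $2^d-1$ is precisely the largest size of a set $A$ at which the
inequality in \eqref{eq:N} can fail. The case $d=2$ of the bound is due
to Gimenez--Morales--Simis \cite{GMS} and H\`a--Morales \cite{HM}.
Peeva--Sturmfels \cite{PS} obtained the same bound for a different
invariant, the projective dimension of $R/I_L$. Our proof applies the
familiar midpoint argument of the geometry of numbers, as in
\cite{Doignon}, to a quadratic identity among lattice binomials.

We turn to unmixedness. The best possible form of the criterion would say
that \eqref{eq:N} alone is equivalent to multiplicity-one generation.
This is true in Picard number one and for surfaces \cite{LU}. A theorem
of Huckaba--Huneke \cite{HH} on ideals of analytic deviation one takes
it one step further.

\begin{maintheorem}\label{thm:small}
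If $\rho\leq2$ or $d=2$, then $\Cox(\Bl_eX)$ is generated in Rees
multiplicity one if and only if \eqref{eq:N} holds.
\end{maintheorem}

Our last result disproves the general statement and shows that the bound
on $\rho$ in Theorem~\ref{thm:small} is optimal. In fact, \eqref{eq:N}
imposes no absolute bound on the multiplicities of the generators.

\begin{maintheorem}\label{thm:counter}
Let $d\geq4$ and $\rho\geq3$. There is a projective $\Q$-factorial toric
variety $X$ of dimension $d$, with $\Cl(X)\cong\Z^\rho$, which satisfies
\eqref{eq:N} and for which every homogeneous generating set of
$\Cox(\Bl_eX)$ contains an element of Rees multiplicity at least
\[
        \min\{d-2,\rho-1\}\geq2.
\]
There is also a smooth projective toric variety, a $(\PP^1)^4$-bundle
over $(\PP^1)^4$, which satisfies \eqref{eq:N} and fails multiplicity-one
generation.
\end{maintheorem}

The arithmetic behind these varieties is that of Delorme's example
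\cite[Remark~2.6]{Delorme}: the section ring of $\mathcal O(30)$ on
$\PP(1,6,10,15)$ is not generated in degree one. Longer weight vectors of
the same kind were studied by Muller--Paemurru \cite{MP}. We transfer
this failure to a lattice ideal while keeping all its local analytic
spreads small. Theorems~\ref{thm:small} and~\ref{thm:counter} decide
whether unmixedness can be omitted for every pair $(d,\rho)$ except those
with $d=3$ and $\rho\geq3$. We do not settle that case.

Section~\ref{sec:normalization} compares the Cox ring with the
normalization of an extended Rees algebra. Section~\ref{sec:spread}
contains the proofs of Theorems~\ref{thm:spread} and~\ref{thm:criterion}.
Theorem~\ref{thm:small} is proved in Section~\ref{sec:deviation}, and
Theorem~\ref{thm:counter} in Section~\ref{sec:examples}.

\section{Rees algebras, normal cones, and normalization}
\label{sec:normalization}

We first fix notation and recall some standard facts. For an ideal $J$
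in a Noetherian local ring $(S,\mathfrak n)$, the analytic spread
$\ell(J)$ is the dimension of the fiber cone
$\bigoplus_mJ^m/\mathfrak nJ^m$. It is at most the number of generators
of $J$. If the residue field is infinite, then $J$ has a reduction
generated by $\ell(J)$ elements. An ideal generated by a regular sequence
has no proper reduction. See \cite[Chapters~5 and~8]{HS}.

By a \emph{configuration} we mean a finite set of primitive vectors in
$\Z^d$ which positively spans $\mathbb R^d$. Every configuration is the
set of ray generators of a projective simplicial fan. To see this,
intersect the rays with the unit sphere, move the resulting points
slightly along their rays into general rational position, and take the
face fan of their convex hull.

For $u\in\Z^r$ put $f_u=x^{u^+}-x^{u^-}$, so that
$I:=I_X=(f_u:u\in L_X)$. Let $\m=(x_1,\ldots,x_r)$. The ideal $I$ is
homogeneous for a positive grading. It is radical, its minimal primes
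have height $d$ and do not contain $\Delta$, and it cuts out a smooth
subgroup of $(\K^*)^r$; see \cite[Section~2]{ES}.

A point of $V(I)\setminus V(\B(X))$ has no zero coordinate. Otherwise the
rays indexing its zero coordinates would lie in one cone of the fan, and
a character positive on all of them would give a binomial not vanishing
at the point. Since also $\Delta\in\B(X)$, we get
\[
        I^{(m)}:=I^m:\Delta^\infty=I^m:\B(X)^\infty .
\]
Hence $\Cox(\Bl_eX)$ is the ring $\cS:=R[t,I^{(m)}t^{-m}:m\geq1]$, which
depends only on the configuration.

The next proposition is a form of McAdam's theorem \cite{McAdam}. We
state it for subideals of $I$, so that it can be used without knowing
generators of $I$.

\begin{proposition}\label{prop:finite}
Let $J\subseteq I$ be an ideal with $JR_\Delta=IR_\Delta$, and put
$\cE(J)=R[t,Jt^{-1}]$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
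\item $\ell(J_\p)<\htop\p$ for every prime $\p\supseteq J+(\Delta)$;
\item $\dim(\gr_J(R)/\Delta\gr_J(R))<r$;
\item $\cS$ is the normalization of $\cE(J)$;
\item $\cS$ is a finite $\cE(J)$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cE=\cE(J)$ and $G=\gr_J(R)=\cE/t\cE$. If a prime $\mathfrak q$ of
$G$ lies over $\p\supseteq J$, then
$\dim G/\mathfrak q=\dim R/\p+
\operatorname{trdeg}_{\kappa(\p)}\kappa(\mathfrak q)$.
For fixed $\p$, the largest value of the last term is the dimension
$\ell(J_\p)$ of the fiber. Therefore
\[
 \dim G/\Delta G=\max_{\p\supseteq J+(\Delta)}
 \bigl(r-\htop\p+\ell(J_\p)\bigr),
\]
and (a) is equivalent to (b).

Let $B$ be the normalization of $\cE$. It is finite over $\cE$, and it is
an affine domain of dimension $r+1$. The ring $\cE_t=R[t^{\pm1}]$ is
regular. So is $\cE_\Delta/t\cE_\Delta=G_\Delta$, the coordinate ring of
the normal bundle of a smooth subvariety. Thus $\cE_\Delta$ is regular,
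and
\[
        \cS=\cE_\Delta\cap\cE_t=B_\Delta\cap B_t\supseteq B.
\]
As $\cS$ and $\cE$ have the same fraction field, (c) is equivalent to (d).

Since $\Spec B\to\Spec\cE$ is finite and surjective,
$\dim B/(t,\Delta)=\dim G/\Delta G$. So (b) says that $(t,\Delta)B$ has
height at least two. In that case $B=B_\Delta\cap B_t$ by normality.
Conversely, suppose that $B=B_\Delta\cap B_t$. If $\Delta b=tb'$ in $B$,
then $b/t=b'/\Delta$ lies in $B$. Thus $t,\Delta$ is a regular sequence
in $B$, and (b) follows.
\end{proof}

We will also use the following description of $I^{(m)}$.

\begin{lemma}\label{lem:moments}
A polynomial $h\in R$ lies in $I^{(m)}$ if and only if the following
holds for every monomial $\nu\in R$. If $\lambda_u$ denotes the
coefficient of $\nu x^u$ in $h$, then
$\sum_{u\in L_X}\lambda_u\varphi(u)=0$ for every polynomial function
$\varphi$ on $L_X$ of degree less than $m$.
\end{lemma}

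\begin{proof}
Let $\mathfrak n\subseteq\K[L_X]$ be the maximal ideal of $e$. Then
$R_\Delta=\bigoplus_\nu\nu\,\K[L_X]$ and
$I^mR_\Delta=\bigoplus_\nu\nu\,\mathfrak n^m$, where the exponents of the
$\nu$ represent the cosets of $L_X$. A Laurent polynomial
$\sum\lambda_ux^u$ lies in $\mathfrak n^m$ exactly when all its
torus-invariant derivatives of order less than $m$ vanish at $e$. The
values of these derivatives are the sums $\sum\lambda_u\varphi(u)$.
\end{proof}

\section{Analytic spread of lattice ideals}
\label{sec:spread}

The upper bound in Theorem~\ref{thm:spread} rests on one identity. For
$p\in\Z^r$, write $|p|=p^++p^-$.

\begin{lemma}\label{lem:identity}
Let $p,q\in\Z^r$, and let $b$ be the coordinatewise maximum of $|p|$ and
$|q|$. Then
\[
        f_{p+q}\,f_{p-q}=x^{b-|p|}f_p^2-x^{b-|q|}f_q^2 .
\]
\end{lemma}

\begin{proof}
After adjoining square roots of the variables and their inverses, we have
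$f_u=x^{|u|/2}(x^{u/2}-x^{-u/2})$. Since $|p+q|+|p-q|=2b$, the left side
is $x^b(x^p+x^{-p}-x^q-x^{-q})$. So is the right side, because
$f_u^2=x^{|u|}(x^u-2+x^{-u})$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $L\subseteq\Z^r$ is positive of rank $d$, then $\ell(I_L)\leq2^d-1$.
\end{proposition}

\begin{proof}
We may assume that $d\geq1$. Let $\|\cdot\|$ be the Euclidean norm.
Choose $C$ so large that the $f_u$ with $u$ in the finite set
$U=\{u\in L:0<\|u\|\leq C\}$ generate $I_L$. The fiber cone
$F=\bigoplus_mI_L^m/\m I_L^m$ is generated by their classes $T_u\in F_1$,
and $T_{-u}=-T_u$. For $0\neq p\in L$ we have
$f_{2p}=(x^{p^+}+x^{p^-})f_p$, and positivity gives $p^+,p^-\neq0$. Hence
$T_u=0$ for $u\in U\cap 2L$.

Suppose that $u,u'\in U$ are congruent modulo $2L$ and $u\neq\pm u'$.
Then $p=(u+u')/2$ and $q=(u-u')/2$ belong to $U$, and
Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:straighten}
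        T_uT_{u'}\in\K\,T_p^2+\K\,T_q^2 .
\end{equation}
Assign to a formal product $T_{u_1}\cdots T_{u_m}$ the positive integer
$\sum_j\|u_j\|^2$. The number $\|u\|^2+\|u'\|^2=2\|p\|^2+2\|q\|^2$
exceeds both $2\|p\|^2$ and $2\|q\|^2$. So \eqref{eq:straighten} rewrites
a product containing $T_uT_{u'}$ in terms of products with a smaller
assigned integer.

By induction, $F_m$ is spanned by products in which no index lies in
$2L$ and any two congruent indices agree up to sign. There are $2^d-1$
nonzero classes in $L/2L$, so up to sign such a product is a monomial in
at most $2^d-1$ of the $T_u$. Since $U$ is finite,
$\dim_\K F_m=O(m^{2^d-2})$. Therefore $\dim F\leq2^d-1$.
\end{proof}

We next construct a configuration for which all the nonzero classes
contribute. Let $\one_S\in\Z^d$ denote the indicator vector of
$S\subseteq[d]$.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
In view of Proposition~\ref{prop:upper}, it remains to construct $X$. Let
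$d\geq2$ and $K=d!+2$. For each nonempty $T\subseteq[d]$, set
\[
 v_T=\one_T-K\one_{[d]\setminus T},
 \qquad
 a_T=\int_0^1s^{|T|-1}(1-s)^{d-|T|}\,ds
    =\frac{(|T|-1)!\,(d-|T|)!}{d!}.
\]
The $v_T$ are $2^d-1$ distinct primitive vectors, and $a_T\geq1/d!$. For
nonempty $S$, the binomial theorem gives
$\sum_{T\supseteq S}a_T=\int_0^1s^{|S|-1}ds=1/|S|$. Define
\[
        \gamma(u)=\sum_Ta_T\max\{\langle u,v_T\rangle,0\}
        \qquad(u\in\Z^d).
\]

We claim that $\gamma(u)\geq1$ for all $u\neq0$, with strict inequality
if $u$ has a negative entry. If $u\geq0$ has support $S$, then
$\langle u,v_T\rangle\geq|S|$ for $T\supseteq S$, so $\gamma(u)\geq1$. If
$u$ has both negative and nonnegative entries, take $T=\{i:u_i\geq0\}$.
If all its entries are negative, take $T=\{i\}$ with $|u_i|$ minimal. In
both cases $\langle u,v_T\rangle\geq K-1>d!$, which proves the claim. In
particular the $v_T$ form a configuration. Let $X$ be a projective
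$\Q$-factorial toric variety with these rays.

Give the variable $x_T$ weight $a_T$. The two monomials in the binomial
of a character $u\neq0$ have weights $\gamma(u)$ and $\gamma(-u)$. Hence
every monomial occurring in an element of $\m I_X^m$ has weight greater
than $m$.

For nonempty $S$, let $g_S$ be the binomial of the character $\one_S$.
The pairing $\langle\one_S,v_T\rangle$ equals $|S|$ if $T\supseteq S$ and
is negative otherwise. So one term of $g_S$ is
$\mu_S=\prod_{T\supseteq S}x_T^{|S|}$, of weight one, and the other has
weight $\gamma(-\one_S)>1$. The $\mu_S$ are algebraically independent,
since their exponent matrix is triangular with nonzero diagonal. If
$\Phi$ is a nonzero form of degree $m$, then the weight-$m$ part of
$\Phi((g_S)_S)$ is $\Phi((\mu_S)_S)\neq0$, so
$\Phi((g_S)_S)\notin\m I_X^m$. The classes of the $g_S$ are therefore
algebraically independent in the fiber cone, and $\ell(I_X)=2^d-1$.
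\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Each $L_A$ has rank at most $d$. If it is positive and $|A|\geq2^d$, then
Proposition~\ref{prop:upper} gives $\ell(I_{L_A})\leq2^d-1\leq|A|-1$.
Thus (i) and (ii) are equivalent. Put $G=\gr_I(R)$. By
\cite[Theorem~1]{LU}, condition (ii) is equivalent to
$\dim G/\Delta G<r$. Proposition~\ref{prop:finite} with $J=I$ now gives
the equivalence with (iii) and the statement on the normalization.

Suppose that $I^{(m)}=I^m$ for all $m$. If $h\in I^m$ and
$\Delta h\in I^{m+1}$, then $h\in I^{(m+1)}=I^{m+1}$. So $\Delta$ is a
non-zero-divisor on $G$. Next, if $\Delta$ is a non-zero-divisor on $G$,
then $\dim G/\Delta G<r$, which gives (i). Moreover the associated primes
of $G$ then correspond to those of $G_\Delta$, which is regular of pure
dimension $r$, so $G$ is unmixed. Finally, (i) and unmixedness imply
multiplicity-one generation by the first paragraph and
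\cite[Theorem~1]{LU}.
\end{proof}

\section{Analytic deviation one}
\label{sec:deviation}

The following is the case we need of the theorem of Huckaba--Huneke on
analytic deviation one \cite[Section~2]{HH}. We include a proof for
completeness.

\begin{proposition}\label{prop:deviation}
If \eqref{eq:N} holds and $\ell(I)\leq d+1$, then $I^{(m)}=I^m$ for all
$m\geq1$.
\end{proposition}

\begin{proof}
The ideals are homogeneous, so we may work in $S=R_\m$. We first show
that $I_\p$ is a complete intersection for every prime $\p\supseteq I$ of
height at most $d+1$, following Cowsik--Nori \cite{CN}. This is clear if
$\Delta\notin\p$. Otherwise Theorem~\ref{thm:criterion} and
Proposition~\ref{prop:finite} give $\ell(I_\p)\leq d$, so $I_\p$ has a
reduction generated by a regular sequence. This reduction is unmixed and
agrees with $I_\p$ at its minimal primes. Hence it equals $I_\p$.

Choose a reduction $J=(a_1,\ldots,a_d,b)$ of $I$. By the above,
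$J_\p=I_\p$ whenever $\htop\p\leq d+1$. After a general $\K$-linear change
of generators, $a_1,\ldots,a_d$ is a regular sequence, and
$\fa=(a_1,\ldots,a_d)$ agrees with $I$ at the minimal primes of $I$.
Write $\fa=I\cap H$, where $H$ is the intersection of the remaining
primary components of $\fa$. Then $I=\fa:H$, and so
\[
        \omega:=I/\fa\cong\operatorname{Hom}_S(S/H,S/\fa).
\]
Since $S/\fa$ is Cohen--Macaulay, $\omega_\p$ is zero or has depth at
least two whenever $\htop\p\geq d+2$. As $\sqrt J=I$, no associated prime
of $S/H$ contains $b$. Thus $b$ is a non-zero-divisor on
$\omega\subseteq S/H$. From the exact sequence
\[
 0\longrightarrow\omega/b^n\omega\longrightarrow S/(\fa+b^nI)
 \longrightarrow S/I\longrightarrow0
\]
we see that the associated primes of $S/(\fa+b^nI)$ have height at most
$d+1$, for every $n\geq0$.

Fix $m$. For $0\leq j\leq m-1$ put
$N_j=\sum_{i=j}^{m-1}\fa^ib^{m-1-i}I$, and let $N=N_0=J^{m-1}I$. We claim
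that $N\cap\fa^j=N_j$. Assume this for some $j\leq m-2$, and let
$h\in N\cap\fa^{j+1}$. Write $h=b^{m-1-j}h_0+h_1$ with $h_0\in\fa^jI$ and
$h_1\in N_{j+1}\subseteq\fa^{j+1}$. Because $\fa^j/\fa^{j+1}$ is free
over $S/\fa$, the module $\fa^jI/\fa^{j+1}$ is a direct sum of copies of
$\omega$. Hence $h_0\in\fa^{j+1}$. As $b\in I$, this gives
$h\in N_{j+1}$, and the claim follows by induction.

Consequently, for $0\leq j\leq m-1$, the module
\[
 (\fa^j+N)/(\fa^{j+1}+N)\cong\fa^j/(\fa^{j+1}+\fa^jb^{m-1-j}I)
\]
is free over $S/(\fa+b^{m-1-j}I)$. Since $\fa^m\subseteq N$, these
modules filter $S/N$. Every associated prime $\p$ of $S/N$ therefore has
height at most $d+1$. At such a prime, $N_\p=I_\p^m$ is a power of a
complete intersection, so $\p$ is minimal over $I$ and
$I^{(m)}_\p=N_\p$. We conclude that $I^{(m)}\subseteq N\subseteq I^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
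Condition \eqref{eq:N} is necessary by Theorem~\ref{thm:criterion}.
Assume that it holds. If $\rho\leq2$, the inequality for $A=[r]$ gives
$\ell(I)\leq r-1\leq d+1$. If $d=2$, then $\ell(I)\leq3=d+1$ by
Proposition~\ref{prop:upper}. In both cases
Proposition~\ref{prop:deviation} applies.
\end{proof}

\section{Normal cones with embedded components}
\label{sec:examples}

Fix $k\geq3$. Define pairwise coprime integers by
\[
 c_1=2,\qquad c_i=c_1\cdots c_{i-1}+1\quad(1<i<k),\qquad
 c_k=c_1\cdots c_{k-1}-1,
\]
and put $c=c_1\cdots c_k$ and $w_i=c/c_i$. The first $k-1$ terms are
Sylvester numbers, and induction gives
$\sum_{i<k}1/c_i=1-1/(c_k+1)$. Since $c=c_k(c_k+1)$, it follows that
\begin{equation}\label{eq:weights}
        w_1+\cdots+w_k=c+1 .
\end{equation}

Let $e_0,\ldots,e_k$ be a basis of $\Z^{k+1}$ and let $n\geq0$. We
consider the following primitive vectors, each labeled by its Cox
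variable, where $1\leq i\leq k$ and $1\leq j\leq n$:
\begin{gather}
 x_i:\ e_i+c_ie_0,\qquad y_i:\ e_i,\qquad
 z:\ -ce_0-\textstyle\sum_iw_ie_i,\label{eq:basic}\\
 s_i:\ -e_i,\qquad a:\ e_0,\qquad b:\ -e_0,\qquad
 p_j:\ e_1+(c_1+j)e_0.\label{eq:extra}
\end{gather}
Let $V_0$ be the set of $2k+1$ vectors in \eqref{eq:basic}, and let $W$
be the set of all vectors in \eqref{eq:basic} and \eqref{eq:extra}. The
set $V_0$ generates $\Z^{k+1}$. It is a configuration, because the
combination of its vectors with the positive coefficients $w_i/k$,
$w_i(k-1)/k$ and $1$ is zero. The vectors \eqref{eq:extra} will serve to
raise the Picard number and to obtain a smooth example.

\begin{proposition}\label{prop:numerical}
Every configuration $V$ with $V_0\subseteq V\subseteq W$ satisfies
\eqref{eq:N}.
\end{proposition}

\begin{proof}
The lattice $L_A$ depends only on the vectors indexed by $A$, so
\eqref{eq:N} passes to subconfigurations. We may thus take $V=W$. Put
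\[
 X_1=x_1p_1\cdots p_n,\qquad X_i=x_i\quad(i>1),\qquad
 \Theta=a\,p_1p_2^2\cdots p_n^n .
\]
The characters $e_i^*$, $e_0^*$ and $e_0^*-c_ie_i^*$, for
$1\leq i\leq k$, give the binomials
\[
 q_i=X_iy_i-s_iz^{w_i},\qquad
 h_0=\Theta\prod_lX_l^{c_l}-bz^c,\qquad
 h_i=\Theta s_i^{c_i}\prod_{l\neq i}X_l^{c_l}-by_i^{c_i}.
\]
Let $Q=(q_1,\ldots,q_k)$ and $J=Q+(h_0,\ldots,h_k)$. The characters
include a basis, so $JR_\Delta=IR_\Delta$. Modulo $Q$ we have
$X_i^{c_i}y_i^{c_i}\equiv s_i^{c_i}z^c$, and hence, for
$1\leq i,l\leq k$,
\begin{equation}\label{eq:syzygies}
 X_i^{c_i}h_i\equiv s_i^{c_i}h_0,\qquad
 z^ch_i\equiv y_i^{c_i}h_0,\qquad
 y_l^{c_l}h_i\equiv y_i^{c_i}h_l .
\end{equation}
Let $\p\supseteq J+(\Delta)$ be prime. We show that $J_\p$ is generated
by fewer than $\htop\p$ elements. By Proposition~\ref{prop:finite}, $\cS$
is then finite over $\cE(J)$, hence over $\cE(I)$, and
Theorem~\ref{thm:criterion} gives \eqref{eq:N}.

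\emph{Case 1: one of $z,y_1,\ldots,y_k$ is not in $\p$.}
Let $h$ be the corresponding element among $h_0,h_1,\ldots,h_k$. By
\eqref{eq:syzygies}, $J_\p$ is generated by the $k+1$ elements
$q_1,\ldots,q_k,h$. Let $R'$ be the polynomial ring in the variables
other than $b$, and put $\p'=\p\cap R'$. The prime $\p'$ contains a
variable. Indeed, $\p$ contains one, and if $b\in\p$ then the first
monomial of $h_0$ lies in $\p'$.

If $z\in\p'$, then $\p'$ also contains a variable dividing $X_iy_i$ for
each $i$, so $\htop\p'\geq k+1$. If $z\notin\p'$, we invert $z$ and solve
the equations $q_i=0$ for the $s_i$. This shows that the $q_i$ generate a
prime of $R'_z$ of height $k$ containing no variable, and again
$\htop\p'\geq k+1$. Finally $h\in\p\setminus\p'R$, since the coefficient
of $b$ in $h$ is not in $\p'$. Therefore $\htop\p\geq k+2$.

\emph{Case 2: $z,y_1,\ldots,y_k\in\p$.}
Let $E=\{i:X_i\in\p\}$. By the first congruence in \eqref{eq:syzygies},
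$J_\p$ is generated by $q_1,\ldots,q_k$, $h_0$, and the $h_i$ with
$i\in E$. These are $k+1+|E|$ elements. The prime $\p$ contains as many
distinct variables, namely $z,y_1,\ldots,y_k$ and a factor of $X_i$ for
each $i\in E$. If $E$ is empty, then $h_0\in\p$ forces $a\in\p$, which is
one more variable. If $s_i\in\p$ for some $i\in E$, we again have one
more variable. Otherwise there is $i\in E$ with $s_i\notin\p$, and the
same congruence makes the generator $h_0$ redundant.
\end{proof}

We now exhibit an element which cannot be produced from lower
multiplicities.

\begin{proposition}\label{prop:generator}
Let $V_0\subseteq V\subseteq W$ and $m=k-1$. Then
$I^{(m)}\neq\sum_{0<l<m}I^{(l)}I^{(m-l)}$. Consequently $\cS$ is not
generated by elements of Rees multiplicity less than $k-1$.
\end{proposition}

\begin{proof}
Suppose first that $V=V_0$. The character $u=(u_0,\ldots,u_k)$
corresponds to the Laurent monomial
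\[
 \chi^u=z^{-cu_0-\sum_iw_iu_i}\prod_{i=1}^kx_i^{u_i+c_iu_0}y_i^{u_i}.
\]
On monomials in $z,y_1,\ldots,y_k$, define a weight by $\wt(z)=1$ and
$\wt(y_i)=w_i$. By \eqref{eq:weights}, the monomial
\[
        \mu=z\,y_1^{c_1-1}\cdots y_k^{c_k-1}
\]
has weight $1+kc-(c+1)=mc$.

\emph{Step 1: $\mu$ occurs in an element of $I^{(m)}$.}
For $u^*=(1,1-c_1,\ldots,1-c_k)$ we have
$\mu\chi^{u^*}=x_1\cdots x_kz^{(m-1)c}$. Let $\Lambda$ be the set of
$\alpha\in\N^{k+1}$ with coordinate sum at most $m-1$. Since $w_i\leq c$,
the monomial $\mu\chi^{u^*+\alpha}$ lies in $R$ for every
$\alpha\in\Lambda$. A polynomial of degree less than $m$ is determined by
its values on $u^*+\Lambda$. Hence there are $\lambda_\alpha\in\K$ with
$\varphi(0)=\sum_\alpha\lambda_\alpha\varphi(u^*+\alpha)$ for all such
polynomials $\varphi$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:g}
 g=\mu\Bigl(1-\sum_{\alpha\in\Lambda}\lambda_\alpha\chi^{u^*+\alpha}\Bigr)
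 \in I^{(m)} .
\end{equation}
As $0\notin u^*+\Lambda$, the coefficient of $\mu$ in $g$ is one.

\emph{Step 2: if a divisor $\nu$ of $\mu$ occurs in an element of
$I^{(l)}$ with $l\geq1$, then $\wt(\nu)\geq lc$.}
Write $\nu=z^\varepsilon\prod y_i^{\beta_i}$, where $\varepsilon\leq1$.
Suppose that $u\neq0$ and $\nu\chi^u\in R$. This means that
\[
 u_i\geq-\beta_i,\qquad u_i\geq-c_iu_0\qquad(1\leq i\leq k),\qquad
 cu_0\leq\varepsilon-\sum_{i=1}^kw_iu_i .
\]
The first and third conditions give $cu_0\leq\wt(\nu)$. The second and
third give $cu_0\leq\varepsilon+kcu_0$, so $u_0\geq0$. If $u_0=0$, then
all $u_i\geq0$ and $\sum w_iu_i\leq1$, which forces $u=0$ because
$w_i\geq2$. Thus $1\leq u_0\leq\wt(\nu)/c$. If $\wt(\nu)<lc$, then the
polynomial $\prod_{j=1}^{l-1}(u_0-j)$, of degree $l-1$, vanishes at every
such $u$ but not at the origin. This contradicts
Lemma~\ref{lem:moments}.

\emph{Step 3: $g\notin\sum_{0<l<m}I^{(l)}I^{(m-l)}$.}
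Otherwise $\mu=\nu\nu'$, where $\nu$ and $\nu'$ occur in elements of
$I^{(l)}$ and $I^{(m-l)}$ for some $0<l<m$. By symmetry we may assume
that $z$ does not divide $\nu$, so $\nu=\prod y_i^{\beta_i}$ with
$0\leq\beta_i<c_i$. Step~2 and $\wt(\mu)=mc$ give $\sum w_i\beta_i=lc$.
Now $c_i$ divides $c$ and every $w_j$ with $j\neq i$, and it is prime to
$w_i$. Hence $c_i$ divides $\beta_i$, so all $\beta_i$ vanish. This
contradicts $l>0$.

For general $V$, setting the variables \eqref{eq:extra} equal to one maps
each $I^{(l)}$ into the corresponding ideal for $V_0$. The element $g$ is
in the image of $I^{(m)}$: form the expression \eqref{eq:g} for $V$ and
clear denominators by a monomial in the additional variables. By Step~3,
this preimage is not in $\sum_{0<l<m}I^{(l)}I^{(m-l)}$. Finally, this sum
contains the coefficient of $t^{-m}$ in every polynomial in elements of
Rees multiplicity less than $m$.
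\end{proof}

\begin{example}
For $k=3$ we have $(c_1,c_2,c_3)=(2,3,5)$ and $(w_1,w_2,w_3)=(15,10,6)$.
In the order $x_1,x_2,x_3,y_1,y_2,y_3,z$, the vectors of $V_0$ are the
columns of
\[
\left(\begin{array}{rrrrrrr}
2&3&5&0&0&0&-30\\
1&0&0&1&0&0&-15\\
0&1&0&0&1&0&-10\\
0&0&1&0&0&1&-6
\end{array}\right).
\]
They define a toric fourfold of Picard number three, and \eqref{eq:g}
becomes
\[
 g=y_1y_2^2y_3^4z+x_1x_2x_3\bigl(x_1^2x_2^3x_3^5+5z^{30}
 -x_1y_1z^{15}-2x_2y_2z^{20}-4x_3y_3z^{24}\bigr).
\]
This polynomial lies in $I^{(2)}$ and is integral over $I^2$, but it is
not in $I^2$. Its first term is the monomial in Delorme's example. By
Theorem~\ref{thm:criterion}, the normal cone is not unmixed.
\end{example}

It remains to raise the dimension without changing the Picard number.
Let $V\subseteq\Z^d$ be a configuration and let $v\in V$. The
\emph{doubling} of $V$ at $v$ is the configuration $V'\subseteq\Z^{d+1}$
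consisting of $(v,-1)$, $(0,1)$, and the vectors $(v',0)$ with
$v'\in V\setminus\{v\}$. It generates $\Z^{d+1}$ if $V$ generates $\Z^d$.

\begin{lemma}\label{lem:doubling}
The rings $\cE(I')$ and $\cS'$ of $V'$ are obtained from $\cE(I)$ and
$\cS$ by adjoining the same polynomial variable, of Rees multiplicity
one. In particular, doubling preserves both \eqref{eq:N} and the failure
of generation in Rees multiplicity less than a given $m\geq2$.
\end{lemma}

\begin{proof}
Let $x'$ be the variable of $(0,1)$ and put $\xi=x'-x_v$, so that
$R'=R[\xi]$ and $\Delta'=\Delta x'$. The lattice of $V'$ is generated by
that of $V$ and the exponent of $x'/x_v$. Thus $I'$ and $(I,\xi)$ agree
after inverting $\Delta'$. Both ideals are $\Delta'$-saturated, so they
are equal. With the convention that nonpositive powers are $R$, we get
\[
 I'^{\,l}=\bigoplus_{j\geq0}I^{l-j}\xi^j
 \ \subseteq\ \bigoplus_{j\geq0}I^{(l-j)}\xi^j\ \subseteq\ I'^{\,(l)} .
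\]
The quotient of $R'$ by the middle ideal is filtered by the modules
$R/I^{(l-j)}$, on which $\Delta'$ acts as the non-zero-divisor
$\Delta x_v$. So the middle ideal is saturated and equals $I'^{\,(l)}$.
Hence $\cE(I')=\cE(I)[\xi t^{-1}]$ and $\cS'=\cS[\xi t^{-1}]$. The last
assertion follows from Theorem~\ref{thm:criterion} and the graded
surjection $\cS'\to\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $k=\min\{d-1,\rho\}\geq3$ and $n=\rho-k$. Add the vectors of
$p_1,\ldots,p_n$ to $V_0$, and double the resulting configuration
$d-k-1$ times. We obtain a configuration of $d+\rho$ vectors which
generate $\Z^d$. A projective $\Q$-factorial toric variety $X$ with these
rays has $\Cl(X)\cong\Z^\rho$. By Propositions~\ref{prop:numerical}
and~\ref{prop:generator} and Lemma~\ref{lem:doubling}, it satisfies
\eqref{eq:N}, and $\Cox(\Bl_eX)$ is not generated in Rees multiplicity
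less than $k-1=\min\{d-2,\rho-1\}$.

For the smooth example, take $k=3$ and $n=0$. Then $W$ consists of
$\pm e_0,\ldots,\pm e_3$ and the four vectors $v_1,\ldots,v_4$ labeled
$x_1,x_2,x_3,z$. Doubling once at each $v_j$ produces sixteen vectors in
$\Z^8$. They form the eight pairs
\[
 \{e_i,-e_i\}\quad(0\leq i\leq3),\qquad
 \{e'_j,\,v_j-e'_j\}\quad(1\leq j\leq4),
\]
where $e'_1,\ldots,e'_4$ are the new basis vectors. The cones spanned by
one vector from each pair are the maximal cones of the fan of a fiber
product of four split $\PP^1$-bundles over $(\PP^1)^4$. This variety is
smooth and projective. The same three results show that it satisfies
\eqref{eq:N} and that the Cox ring of its blow-up is not generated in
Rees multiplicity one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT}
A.-M. Castravet and J. Tevelev,
\emph{$\overline M_{0,n}$ is not a Mori dream space},
Duke Math. J. \textbf{164} (2015), 1641--1667.

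\bibitem{CN}
R. C. Cowsik and M. V. Nori,
\emph{On the fibres of blowing up},
J. Indian Math. Soc. \textbf{40} (1976), 217--222.

\bibitem{Delorme}
C. Delorme,
\emph{Espaces projectifs anisotropes},
Bull. Soc. Math. France \textbf{103} (1975), 203--223.

\bibitem{Doignon}
J.-P. Doignon,
\emph{Convexity in cristallographical lattices},
J. Geom. \textbf{3} (1973), 71--85.

\bibitem{ES}
D. Eisenbud and B. Sturmfels,
\emph{Binomial ideals},
Duke Math. J. \textbf{84} (1996), 1--45.

\bibitem{GMS}
P. Gimenez, M. Morales, and A. Simis,
\emph{The analytic spread of the ideal of codimension two monomial
varieties}, Results Math. \textbf{35} (1999), 250--259.

\bibitem{GK}
J. L. Gonz\'alez and K. Karu,
\emph{Some non-finitely generated Cox rings},
Compos. Math. \textbf{152} (2016), 984--996.

\bibitem{GNW}
S. Goto, K. Nishida, and K. Watanabe,
\emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and
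counterexamples to Cowsik's question},
Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.

\bibitem{HM}
H\`a Minh Lam and M. Morales,
\emph{Fiber cone of codimension 2 lattice ideals},
Comm. Algebra \textbf{37} (2009), 1--31.

\bibitem{HKL}
J. Hausen, S. Keicher, and A. Laface,
\emph{Computing Cox rings},
Math. Comp. \textbf{85} (2016), 467--502.

\bibitem{HH}
S. Huckaba and C. Huneke,
\emph{Powers of ideals having small analytic deviation},
Amer. J. Math. \textbf{114} (1992), 367--403.

\bibitem{Huneke}
C. Huneke,
\emph{On the associated graded ring of an ideal},
Illinois J. Math. \textbf{26} (1982), 121--137.

\bibitem{HS}
C. Huneke and I. Swanson,
\emph{Integral closure of ideals, rings, and modules},
Cambridge University Press, 2006.

\bibitem{LU}
A. Laface and L. Ugaglia,
\emph{Multiplicity-one Cox rings of toric point blow-ups},
arXiv:2608.25554.

\bibitem{McAdam}
S. McAdam,
\emph{Asymptotic prime divisors and analytic spreads},
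Proc. Amer. Math. Soc. \textbf{80} (1980), 555--559.

\bibitem{MP}
S. Muller and E. Paemurru,
\emph{Very ample line bundles on weighted projective spaces and weighted
blowups}, arXiv:2510.03036.

\bibitem{PS}
I. Peeva and B. Sturmfels,
\emph{Syzygies of codimension 2 lattice ideals},
Math. Z. \textbf{229} (1998), 163--194.

\end{thebibliography}

\end{document}
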